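\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{A Characterization of Optimal Policy Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Given a law of motion and a discount factor, we ask whether some concave dynamic optimization problem has that law as its optimal policy. Every Lipschitz map qualifies under heavy enough discounting, but the existing characterizations involve the unknown value function. We give a necessary and sufficient condition on the law of motion and the discount factor alone: applying the law to gambles over states must not sustain a fixed flow of risk out of an arbitrarily small endowment. With one state variable, we then determine the exact range of discount factors for a class of hump-shaped maps, and its supremum for smooth monotone maps with interior steady states. In particular, the logistic map $4x(1-x)$ is an optimal policy if and only if the discount factor is at most $\delta^*$, the reciprocal of the spectral radius of an explicit operator, and $2/13\le\delta^*<0.155$. The previously available bounds were $1/16$ and $1/4$.
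\end{abstract}

\section{Introduction}

A basic result in the theory of optimal growth is the indeterminacy theorem of \citet{BM86}. It says that every twice continuously differentiable map of a compact convex set into itself is the optimal policy of some concave infinite-horizon problem, provided that the future is discounted heavily enough. The smoothness requirement was weakened by \citet{NOHK88}, and reduced to Lipschitz continuity by \citet{MS99a}. Continuity alone does not suffice \citep{HN90,S92}. This leaves an inverse problem: exactly which maps are optimal policies, and at which discount factors?

The discount factor is what gives the theory its predictive content, and much work has gone into bounding it. \citet{S92} showed that complicated dynamics require a minimum of impatience. \citet{M96} and \citet{NY96} found the least upper bound on discount factors compatible with a cycle of period three, and \citet{MoS96} bounded topological entropy in terms of the discount factor. The closest result to a full answer is due to \citet{MS99a}, whose necessary conditions and sufficient conditions concern a \emph{pair} consisting of a policy function and a value function. An observer of the dynamics does not know the value function, however, and eliminating it is difficult even in the standard example. The logistic map $4x(1-x)$ has served as the benchmark for optimal chaos since \citet{DP86} and \citet{BM86}. It is known to be optimal at discount factors below $1/16$, and not to be optimal at discount factors above $1/4$ (see the survey by \citealp{S06}). To my knowledge, the range in between has not been settled for general concave models.

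This paper approaches the inverse problem through risk. Suppose that today's capital stock is replaced by a fair gamble. A planner with a concave value function would pay a premium to avoid it. The policy function turns the gamble into another gamble over tomorrow's stock, which carries a premium of its own. Under concavity, the discounted premium for tomorrow cannot exceed the premium for today. It follows that an optimal policy cannot keep producing more risk, in discounted terms, than it is fed. This last statement makes no reference to the value function.

The results are: (i) a proof that a limiting form of this restriction, which I call no free risk, is necessary and sufficient for optimality, with any number of state variables; (ii) the exact discount factor restriction for a class of hump-shaped maps, which for the logistic map lies between $2/13$ and $0.155$; and (iii) a closed formula for the critical discount factor of a smooth monotone map with interior steady states. Result (i) is a duality theorem, and it does not by itself yield numbers. Results (ii) and (iii) solve the dual problems explicitly, by identifying both the most demanding gambles and the best value function.

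Section~\ref{sec:prelim} defines the models and states the axiom. Section~\ref{sec:main} contains the characterization. Section~\ref{sec:discussion} shows that the limiting form of the axiom is needed. Sections~\ref{sec:hump} and~\ref{sec:monotone} treat hump-shaped and monotone policies, and Section~\ref{sec:conclusion} closes with related work and remaining questions. Proofs not given in the text are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

The state space $X\subset\R^n$ is a convex polytope with more than one point, such as an interval or a box. A \emph{law of motion} is a map $h:X\to X$, and a \emph{steady state} is a point $z$ with $h(z)=z$. We write $s^+=\max\{s,0\}$.

\subsection{Concave Dynamic Optimization}

\begin{definition}[Model]
A model is a triple $(\Omega,U,\delta)$. The technology $\Omega\subseteq X\times X$ is convex, and for each $x\in X$ it contains some pair $(x,y)$. The return function $U:\Omega\to\R$ is bounded and concave. The discount factor $\delta$ lies in $(0,1)$.
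\end{definition}

The value $V(x)$ is the supremum of $\sum_{k\ge0}\delta^kU(x_k,x_{k+1})$ over sequences with $x_0=x$ and $(x_k,x_{k+1})\in\Omega$. The function $V$ is the unique bounded solution of the Bellman equation
\[
V(x)=\sup\{U(x,y)+\delta V(y):(x,y)\in\Omega\};
\]
see \citet[Section~4.1]{SL89}.

\begin{definition}[Rationalization]
A model $(\Omega,U,\delta)$ rationalizes $h$ if its value function $V$ is strictly concave and, for every $x\in X$,
\[
(x,h(x))\in\Omega\quad\text{and}\quad V(x)=U(x,h(x))+\delta V(h(x)).
\]
In that case $h$ is called $\delta$-rationalizable. The critical discount factor $\delta^*(h)$ is the supremum of all such $\delta$, and equals $0$ if there are none.
\end{definition}

Strict concavity of $V$ makes $h(x)$ the only optimal successor of $x$. Without some such requirement, a constant return function would make every law optimal. I impose no continuity on the model at this stage. Lemma~\ref{lem:regular} below shows when continuity, monotonicity and strict concavity of $U$ can be added.

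The following is the benchmark sufficient condition.

\begin{theorem*}[\citealp{MS99a}]
If $h$ is Lipschitz with constant $\Lambda$, then it is $\delta$-rationalizable for every $\delta\in(0,1)$ with $\delta\Lambda^2<1$.
\end{theorem*}

\subsection{Gambles and Risk}

A \emph{gamble} is a finitely supported probability measure $\mu$ on $X$. Its mean is $\bar\mu$, and its image under $h$ is $h\mu$. It is \emph{nondegenerate} if its support has more than one point. We denote the unit mass at $x$ by $[x]$, and the even gamble $\frac12[x]+\frac12[y]$ by $\langle x,y\rangle$.

\begin{definition}[Risk]
The risk of a gamble $\mu$ is the signed measure $r(\mu)=\mu-[\bar\mu]$. A portfolio $P$ is a finite, possibly empty, list of gambles $\mu_j$ with weights $w_j>0$. Its size is $|P|=\sum_jw_j$ and its risk is $r(P)=\sum_jw_jr(\mu_j)$. The portfolio $hP$ gives weight $w_j$ to $h\mu_j$. For signed measures $\sigma$ and $\tau$, we write $\sigma\succeq\tau$ if $\sigma-\tau$ is the risk of some portfolio.
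\end{definition}

Thus $\sigma\succeq\tau$ means that $\sigma$ is obtained from $\tau$ by adding mean-preserving spreads, as in \citet{RS70}. A function $W:X\to\R$ assigns to each gamble the \emph{premium}
\[
J_W(\mu)=\int W\,d\mu-W(\bar\mu)=\int W\,dr(\mu),
\]
and to each portfolio the premium $J_W(P)=\int W\,dr(P)$. The function $W$ is convex if and only if all premia are nonnegative. Every convex $W:X\to\R$ is bounded, since it lies below its largest value at a vertex and above some affine function.

\begin{axiom}[No free risk]
The pair $(h,\delta)$ satisfies no free risk (NFR) if for every nondegenerate gamble $\nu$ there is an $\varepsilon>0$ such that, for all portfolios $P$ and $E$,
\begin{equation}\label{eq:nfr}
\delta\,r(hP)+r(E)\succeq r(P)+r(\nu)\quad\Longrightarrow\quad|E|\ge\varepsilon.
\end{equation}
\end{axiom}

One can read $h$ as a production process that turns the input $r(P)$ into the output $\delta\,r(hP)$. The relation in \eqref{eq:nfr} says that the output, together with an endowment $E$, replaces the input and leaves $\nu$ as a surplus. NFR requires that a given surplus cannot be had from an arbitrarily small endowment. The next example is in the spirit of \citet{S92}.

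\begin{example}\label{ex:half}
Let $X=[0,1]$, $h(0)=h(1)=0$ and $h(1/2)=1$, as for the logistic map. Let $P$ give weight one to each of $\langle0,1/2\rangle$ and $\langle1/2,1\rangle$, and let $\nu=\langle0,1\rangle$. Then $r(hP)=2r(\nu)$ and $r(\nu)=r(P)+2r(\langle1/4,3/4\rangle)$. Hence
\[
\delta\,r(hP)\succeq r(P)+(2\delta-1)r(\nu).
\]
If $\delta>1/2$, division by $2\delta-1$ gives a violation of NFR with an empty endowment.
\end{example}

\section{Characterizations of Optimal Policy Functions}\label{sec:main}

\subsection{From Premia to Models}

The first lemma is a version of the value function condition of \citet{MS99a}. Their condition compares two states by means of subgradients. Using gambles instead removes the need for subgradients to exist.

\begin{lemma}\label{lem:premia}
Let $W:X\to\R$ be strictly convex. There is a model with discount factor $\delta$ and value function $-W$ that rationalizes $h$ if and only if
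\begin{equation}\label{eq:premia}
\delta J_W(h\mu)\le J_W(\mu)\quad\text{for every gamble }\mu.
\end{equation}
\end{lemma}

For $W(x)=\|x\|^2$ the premium is the variance, and \eqref{eq:premia} gives back the Lipschitz theorem quoted above. The gains in Sections~\ref{sec:hump} and~\ref{sec:monotone} come from adapting the curvature of $W$ to the dynamics.

\begin{lemma}\label{lem:regular}
Suppose that a strictly convex $W$ satisfies \eqref{eq:premia}.
\begin{enumerate}
\item If $X=[0,1]$ and $h$ is continuous, then $h$ is $\delta$-rationalized by a model in which $\Omega$ is compact and $U$ and $V$ are continuous.
\item If $W$ is Lipschitz, then $h$ is $\delta$-rationalized by a model in which $\Omega=X\times X$ and $U(x,y)$ is Lipschitz, strictly increasing in $x$, and strictly decreasing in $y$.
\item For every $\delta'\in(0,\delta)$, the law $h$ is $\delta'$-rationalized by a model with strictly concave $U$. The properties in (i) or (ii) can be retained when their hypotheses hold.
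\end{enumerate}
\end{lemma}

In particular, $h$ is $\delta$-rationalizable for every $\delta\in(0,\delta^*(h))$. For a continuous map of an interval, $\delta^*(h)$ does not change if we admit only compact technologies and continuous, strictly concave returns.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let $h:X\to X$ and $\delta\in(0,1)$. Then (i)--(iii) are equivalent.
\begin{enumerate}
\item The law $h$ is $\delta$-rationalizable.
\item The pair $(h,\delta)$ satisfies NFR.
\item Some strictly convex $W:X\to\R$ satisfies \eqref{eq:premia}.
\end{enumerate}
If $X=[0,1]$ and $h$ is continuous, they are also equivalent to:
\begin{enumerate}[resume]
\item The law $h$ is rationalized by a model with discount factor $\delta$, a compact technology, and a continuous return function.
\end{enumerate}
\end{theorem}

The step that needs an argument is from (ii) to (iii). The least endowment required to produce a given risk is a sublinear cost function. A linear function that supports it at $\nu$ is the premium of a convex function $W_\nu$, which satisfies \eqref{eq:premia} and charges a positive price for $\nu$. A countable weighted sum of such functions is strictly convex.

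\subsection{One State Variable}

From here on $X=[0,1]$. The \emph{risk profile} of a gamble $\mu$ is the continuous function
\[
R_\mu(t)=\E_\mu(x-t)^+-(\bar\mu-t)^+=\min\{\E_\mu(x-t)^+,\ \E_\mu(t-x)^+\}.
\]
The minimum equals its first term when $\bar\mu\le t$, and its second term when $\bar\mu\ge t$. A convex function is described, up to an affine term, by its second derivative, which is a measure $m$. The next lemma restates the two sides of the problem in terms of $m$.

\begin{lemma}\label{lem:line}
Let $h:[0,1]\to[0,1]$ be continuous.
\begin{enumerate}
\item Suppose that $m$ is a finite measure on $[0,1]$ with full support, and that
\begin{equation}\label{eq:profile}
\delta\int R_{h\mu}\,dm\le\int R_\mu\,dm\quad\text{for every gamble }\mu.
\end{equation}
Then $W(x)=\int(x-t)^+dm(t)$ is Lipschitz, strictly convex, and satisfies \eqref{eq:premia}.
\item Suppose that $h$ is $\delta$-rationalizable. Then there is a locally finite measure $m$ on $(0,1)$, with full support, such that
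\begin{equation}\label{eq:pair}
\delta D(h(y)\mid h(x))\le D(y\mid x)<\infty\quad\text{for all }x\in(0,1),\ y\in[0,1].
\end{equation}
Here $D(y\mid x)$ is the integral of $|y-t|\,dm(t)$ over the open interval with endpoints $x$ and $y$.
\end{enumerate}
\end{lemma}

Inequality \eqref{eq:pair} is essentially the necessary condition of \citet{MS99a}. It comes from gambles that stay at $x$ except for a rare jump to $y$.

\section{Discussion: The Role of the Endowment}\label{sec:discussion}

Example~\ref{ex:half} used an empty endowment, so one may ask whether $E$ can be dropped from the axiom. It cannot. The following law has the simplest possible long-run behavior and passes every test with an empty endowment, yet no discount factor rationalizes it.

\begin{example}\label{ex:rough}
Define $g:[0,1]\to[0,1]$ as follows. Set $g(0)=0$ and $g(1)=1$. Once $g$ takes the values $u$ and $v$ at the left and right ends of a triadic interval, give it the values $(u+2v)/3$ and $(2u+v)/3$ at the first and second trisection points. The increments at stage $k$ are at most $(2/3)^k$ in absolute value, so the piecewise linear interpolations converge uniformly to a continuous $g$. This is a classical nowhere differentiable function, usually attributed to Bourbaki. Let
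\[
h(x)=\begin{cases}1/2,&x\le1/4,\\ 1/2+g(4x-1)/4,&1/4\le x\le1/2,\\ 3/4,&x\ge1/2.\end{cases}
\]
Every path reaches the steady state $3/4$ within two periods.

Suppose that $\delta\,r(hP)\succeq r(P)+r(\nu)$ with $\nu$ nondegenerate. The convex function $((1/2-x)^+)^2$ gives $hP$ a zero premium, so it also gives $P$ a zero premium. Every nondegenerate gamble in $P$ is therefore supported in $[1/2,1]$, where $h$ is constant. Thus $r(hP)=0$, and integrating $x^2$ gives a contradiction. No violation of NFR has an empty endowment.

Now cut $[1/4,1/2]$ into $3^k$ equal cells, and let $P_k$ give weight one to the even gamble on the ends of each cell. With $u'=(u+2v)/3$ and $v'=(2u+v)/3$, direct expansion gives
\[
r(\langle u,u'\rangle)+r(\langle u',v'\rangle)+r(\langle v',v\rangle)=r(\langle u,v\rangle).
\]
By induction, $r(hP_k)=r(\nu)$ for all $k$, where $\nu=\langle1/2,3/4\rangle$. For convex $W$ and $0<u<v<1$, we have $J_W(\langle u,v\rangle)\le(v-u)(W'_+(v)-W'_+(u))/4$, where $W'_+$ is the right derivative. If $W$ satisfies \eqref{eq:premia}, then
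\[
\delta J_W(\nu)\le J_W(P_k)\le3^{-k}\,\frac{W'_+(1/2)-W'_+(1/4)}{16}\longrightarrow0 .
\]
So $W$ is not strictly convex, and $\delta^*(h)=0$.
\end{example}

\section{Chaotic Policies: Exact Discount Factor Restrictions}\label{sec:hump}

Let $h:[0,1]\to[0,1]$ be continuous and concave, with $h(0)=h(1)=0$, and suppose that it takes the value $1$ at exactly one point $c$. Each $t\in[0,1]$ has one preimage $a(t)\in[0,c]$ and one preimage $b(t)\in[c,1]$. The function $a$ is continuous and strictly increasing, and $b$ is continuous and strictly decreasing. Write $o(x)=x/(1-x)$ for the odds of $x$.

\begin{definition}[Expanding hump]
Such a map $h$ is an expanding hump if $o(t)/o(a(t))$ and $o(t)\,o(b(t))$ are nondecreasing in $t\in(0,1)$.
\end{definition}

The condition says that neither branch of $h$ contracts distances measured in log odds. Define the chord slopes
\[
\alpha(t)=\frac{t}{a(t)},\qquad\beta(t)=\frac{t}{1-b(t)}.
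\]
By concavity both are nonincreasing, with $\alpha\ge1/c$ and $\beta\ge1/(1-c)$. For an expanding hump they are bounded near $0$, because
\[
\frac{o(t)}{o(a(t))}\ge(1-c)\alpha(t)\quad\text{and}\quad o(t)\,o(b(t))\ge c\,\beta(t).
\]
They therefore extend continuously to $[0,1]$. Define a positive linear operator on $C[0,1]$ by
\[
L\varphi(t)=\alpha(t)\varphi(a(t))+\beta(t)\varphi(b(t)).
\]
Its spectral radius is $\rho=\lim_k\|L^k1\|_\infty^{1/k}$, and $\rho\ge1/c+1/(1-c)\ge4$.

\begin{theorem}\label{thm:hump}
If $h$ is an expanding hump, then $\delta^*(h)=1/\rho$. More precisely:
\begin{enumerate}
\item If $\delta\rho>1$, then $h$ is not $\delta$-rationalizable.
\item If $\delta\rho<1$, then \eqref{eq:premia} holds for a strongly convex and continuously differentiable $W$.
\item If $\delta\rho=1$ and the iterated preimages of every point are dense in $[0,1]$, then \eqref{eq:premia} holds for a strictly convex and Lipschitz $W$.
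\end{enumerate}
\end{theorem}

The operator $L$ plays two roles in the proof. First, it bounds the risk that $h$ can create: $R_{h\mu}\le LR_\mu$ for every gamble. Curvature of the value function at $t$ can thus be paid for by curvature at $a(t)$ and $b(t)$, and the total bill along all backward paths is finite when $\delta\rho<1$. Second, the bound is attained by rare jumps to the endpoints $0$ and $1$. The expansion condition ensures that the resulting risk can again be decomposed into such jumps, so the bound is attained in every period.

\begin{example}\label{ex:tent}
Let $h(x)=\min\{x/c,(1-x)/(1-c)\}$, with $0<c<1$. Then $o(t)/o(a)=(1-a)/(c-a)$ and $o(t)o(b)=b/(b-c)$, and both increase with $t$. The slopes $\alpha=1/c$ and $\beta=1/(1-c)$ are constant, so $\rho=1/(c(1-c))$. Each linear piece of the $k$th iterate maps an interval of length at most $\max\{c,1-c\}^k$ onto $[0,1]$, so preimages are dense. Hence $h$ is $\delta$-rationalizable if and only if $\delta\le c(1-c)$. For $c=1/2$ this is the known threshold $1/4$ for the tent map. For $c\ne1/2$ it exceeds the Lipschitz bound $\min\{c,1-c\}^2$.
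\end{example}

We can now settle the benchmark case.

\begin{theorem}\label{thm:logistic}
The logistic map $h(x)=4x(1-x)$ is $\delta$-rationalizable if and only if $\delta\le\delta^*$, where $1/\delta^*$ is the spectral radius on $C[0,1]$ of
\[
L\varphi(t)=2\bigl(1+\sqrt{1-t}\bigr)\left[\varphi\Bigl(\frac{1-\sqrt{1-t}}2\Bigr)+\varphi\Bigl(\frac{1+\sqrt{1-t}}2\Bigr)\right].
\]
Moreover, $2/13\le\delta^*<0.155$.
\end{theorem}

By Lemma~\ref{lem:regular}, for each $\delta<\delta^*$ the logistic map is optimal in a model on the unit square whose return function is Lipschitz, strictly concave, increasing in today's stock and decreasing in tomorrow's.

The number $1/16$ is the limit of smoother constructions. Suppose that $W(x)=W(0)+px+qx^2+e(x)$ with $q>0$ and $e(x)/x^2\to0$ as $x\to0$. Applying \eqref{eq:premia} to $\langle0,x\rangle$ and letting $x\to0$ gives $16\delta\le1$. The value functions in Theorem~\ref{thm:hump}(ii) escape this bound because their curvature is allowed to be unbounded.

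\section{On Monotone Policies}\label{sec:monotone}

One-sector growth models typically have nondecreasing policies. For such laws the critical discount factor depends only on chords drawn from steady states. Define
\[
s(h)=\sup\left\{\frac{h(y)-z}{y-z}:\ h(z)=z,\ y\ne z\right\}.
\]

\begin{theorem}\label{thm:monotone}
Let $h:[0,1]\to[0,1]$ be nondecreasing and continuously differentiable, with $h(0)>0$ and $h(1)<1$. Then
\[
\delta^*(h)=\frac1{\max\{1,s(h)\}}.
\]
For each $\delta<\delta^*(h)$, inequality \eqref{eq:premia} holds for a strictly convex and Lipschitz $W$.
\end{theorem}

If the steady state is unique, then $s(h)\le1$. Such a law is optimal at every discount factor, however steep it is away from the steady state. With several steady states the restriction is global: a steep chord from a steady state to a distant point limits patience just as a steep tangent does.

\section{Concluding Remarks}\label{sec:conclusion}

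A law of motion is optimal at a given discount factor exactly when it offers no free risk. For expanding humps and for the monotone laws of Section~\ref{sec:monotone}, the critical discount factor can be read off a spectral radius or a chord slope.

The closest earlier work is that of Mitra and Sorger. The use of lotteries and stochastic dominance to obtain necessary conditions is due to \citet{S92}. The value function conditions behind Lemmas~\ref{lem:premia} and~\ref{lem:line}(ii) are due to \citet{MS99a}, and \citet{MS99b} study discount factor restrictions for the logistic and tent maps under regularity requirements on the model. The additions here are the elimination of the value function, the example showing that a vanishing endowment is needed for this, and the matching bounds in Theorems~\ref{thm:hump}--\ref{thm:monotone}. The exact restrictions of \citet{M96} and \citet{NY96} answer a different question, since they optimize over all policies with a cycle of period three, whereas here the policy is given.

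Two standard techniques enter the proofs. Separating one claim at a time and then taking a countable sum is the method of \citet{K81} and \citet{Y80} in arbitrage theory, and NFR is modeled on the no free lunch conditions of that literature \citep[see also][]{DS94}. The fixed point construction of an eigenmeasure in Theorem~\ref{thm:hump}(iii) is the usual one for transfer operators \citep{B75}.

Two questions remain. I have no closed formula for $\delta^*(h)$ for an arbitrary continuous map of an interval. With several state variables, Theorem~\ref{thm:main} characterizes rationalization by bounded concave returns, and I have not shown that a continuous law can then be rationalized by a model that is continuous up to the boundary.

\appendix
\section{Omitted Proofs}

\subsection*{Proof of Lemma \ref{lem:premia}}

Put $V=-W$ and $\Phi(x,y)=V(x)-\delta V(y)$. Since $V$ is bounded and strictly concave, the Bellman equation shows that a model $(\Omega,U,\delta)$ has value function $V$ and rationalizes $h$ if and only if $\Omega$ contains the graph of $h$ and
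\begin{equation}\label{eq:touch}
U\le\Phi\text{ on }\Omega,\qquad U=\Phi\text{ on the graph of }h.
\end{equation}
For a gamble $\mu=\sum_i\lambda_i[x_i]$, put $(\bar x,\bar y)=\sum_i\lambda_i(x_i,h(x_i))$. Then
\begin{equation}\label{eq:identity}
\Phi(\bar x,\bar y)-\sum_i\lambda_i\Phi(x_i,h(x_i))=J_W(\mu)-\delta J_W(h\mu).
\end{equation}
If a concave $U$ satisfies \eqref{eq:touch}, then
\[
\sum_i\lambda_i\Phi(x_i,h(x_i))=\sum_i\lambda_iU(x_i,h(x_i))\le U(\bar x,\bar y)\le\Phi(\bar x,\bar y),
\]
and \eqref{eq:premia} follows from \eqref{eq:identity}.

Conversely, assume \eqref{eq:premia}. Let $\Omega_0$ be the convex hull of the graph of $h$. For $\omega\in\Omega_0$, let $U_0(\omega)$ be the supremum of $\sum_i\lambda_i\Phi(x_i,h(x_i))$ over all representations of $\omega$ as a convex combination $\sum_i\lambda_i(x_i,h(x_i))$. The function $U_0$ is bounded and concave, and $U_0\ge\Phi$ on the graph. By \eqref{eq:premia} and \eqref{eq:identity}, $U_0\le\Phi$ on $\Omega_0$. Hence $(\Omega_0,U_0,\delta)$ satisfies \eqref{eq:touch}. \qed

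\subsection*{Proof of Lemma \ref{lem:regular}}

We keep the notation of the preceding proof.

\medskip\noindent\emph{(i).}
Let $\widetilde W$ be the continuous extension to $[0,1]$ of the restriction of $W$ to $(0,1)$. It is strictly convex, and $\widetilde W\le W$. Take a gamble $\mu$ supported in $(0,1)$. The gamble $h\mu$ is either degenerate or has its mean in $(0,1)$, and in both cases $J_{\widetilde W}(h\mu)\le J_W(h\mu)$. Also $J_{\widetilde W}(\mu)=J_W(\mu)$. Thus $\widetilde W$ satisfies \eqref{eq:premia} for such gambles, and by continuity of $h$ and $\widetilde W$, for all gambles. We may therefore assume that $W$ is continuous.

The set $\Omega_0$ is now compact. The number $U_0(\omega)$ is the largest $u$ such that $(\omega,u)$ lies in the convex hull of $\{(x,h(x),\Phi(x,h(x))):x\in X\}$. This hull is compact, so $U_0$ is upper semicontinuous.

It remains to prove lower semicontinuity. If $\Omega_0$ is a segment, it is the graph of $h$ and $U_0=\Phi$. Otherwise, each point of the planar set $\Omega_0$ is an interior point, a relative interior point of a boundary segment, or an extreme point. In the first two cases the point has a triangular neighborhood relative to $\Omega_0$, and a finite concave function is lower semicontinuous on a triangle \citep[Theorem~10.2]{R70}.

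Finally, let $\omega$ be extreme, so that it lies on the graph, and let $\omega_k\to\omega$ in $\Omega_0$. Choose finitely supported probabilities $\pi_k$ on the graph with means $\omega_k$. Any weak limit point of $(\pi_k)$ has mean $\omega$, and is therefore the unit mass at $\omega$. Hence $U_0(\omega_k)\ge\int\Phi\,d\pi_k\to\Phi(\omega)=U_0(\omega)$.

\medskip\noindent\emph{(ii).}
Let $K$ be a Lipschitz constant for $\Phi$. On $X\times X$ define
\[
U(\omega)=\sup_{\omega'\in\Omega_0}\{U_0(\omega')-K\|\omega-\omega'\|\}.
\]
This function is concave and $K$-Lipschitz. It satisfies $U\ge U_0$ on $\Omega_0$ and $U\le\Phi$ everywhere, so \eqref{eq:touch} holds. Now add $M\sum_l(x_l-\delta y_l)$ to $U(x,y)$, and $M\sum_lx_l$ to $V(x)$. This preserves \eqref{eq:touch}, and gives the stated monotonicity when $\delta M>K$.

\medskip\noindent\emph{(iii).}
Let $(\Omega,U,\delta)$ rationalize $h$ with value function $V$. Choose $\theta\in(\delta'/\delta,1)$ and put
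\[
U'(x,y)=\theta U(x,y)+(1-\theta)V(x)+(\theta\delta-\delta')V(y).
\]
This function is strictly concave. It satisfies $U'(x,y)\le V(x)-\delta'V(y)$, with equality on the graph of $h$. It is continuous, or Lipschitz, whenever $U$ and $V$ are. In the Lipschitz case, a linear term restores monotonicity as in (ii). \qed

\subsection*{Proof of Theorem \ref{thm:main}}

Lemma~\ref{lem:premia} gives the equivalence of (i) and (iii), and Lemma~\ref{lem:regular}(i) adds (iv).

\medskip\noindent\emph{(iii) $\Rightarrow$ (ii).}
Suppose that $\delta\,r(hP)+r(E)\succeq r(P)+r(\nu)$. Integrating $W$ and using \eqref{eq:premia} gives
\[
J_W(\nu)\le\delta J_W(hP)-J_W(P)+J_W(E)\le|E|\,(\sup W-\inf W).
\]
Since $J_W(\nu)>0$, NFR holds with $\varepsilon=J_W(\nu)/(\sup W-\inf W)$.

\medskip\noindent\emph{(ii) $\Rightarrow$ (iii).}
Let $Z$ be the linear span of the risks of all gambles. For $\sigma\in Z$ define
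\[
C(\sigma)=\inf\{|E|:\ \delta\,r(hP)+r(E)\succeq r(P)+\sigma\text{ for some portfolio }P\}.
\]
Each $\sigma\in Z$ is a difference of the risks of two portfolios, so $0\le C(\sigma)<\infty$. Portfolios can be merged and rescaled, so $C$ is sublinear. For every gamble $\mu$,
\[
C(-r(\mu))=0\quad\text{and}\quad C(\delta\,r(h\mu)-r(\mu))=0.
\]
For the first equality take $P$ and $E$ empty. For the second take $P=\mu$ and $E$ empty.

Fix a nondegenerate gamble $\nu$. NFR says that $C(r(\nu))>0$. By the Hahn--Banach theorem, there is a linear functional $f\le C$ on $Z$ with $f(r(\nu))=C(r(\nu))$. Extend $f$ linearly to all finitely supported signed measures on $X$, and put $W_\nu(x)=f([x])$. Then $J_{W_\nu}(\mu)=f(r(\mu))$ for every $\mu$. The two equalities above show that $W_\nu$ is convex and satisfies \eqref{eq:premia}, and $J_{W_\nu}(\nu)>0$. Being convex, $W_\nu$ is bounded, and after rescaling we may assume $|W_\nu|\le1$.

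Let $F$ be the relative interior of a face of $X$ of positive dimension, the face $X$ itself included. Each $W_\nu$ is continuous on $F$. Hence the sets
\[
\{(x,y)\in F\times F:\ J_{W_\nu}(\langle x,y\rangle)>0\}
\]
are relatively open. As $\nu$ varies they cover all pairs of distinct points of $F$, so countably many of them do. Since $X$ has finitely many faces, a single sequence $\nu_1,\nu_2,\ldots$ serves for all $F$.

Put $W=\sum_k2^{-k}W_{\nu_k}$. This function is convex and satisfies \eqref{eq:premia}. If it were not strictly convex, it would be affine on some open segment. That segment lies in the relative interior of one face, and contains distinct points $x,y$ with $J_W(\langle x,y\rangle)=0$. This contradicts the choice of the $\nu_k$. \qed

\subsection*{Proof of Lemma \ref{lem:line}}

\emph{(i).}
The function $W$ is Lipschitz because $m$ is finite, and $J_W(\mu)=\int R_\mu\,dm$. If $\mu$ is nondegenerate, then $R_\mu>0$ strictly between the smallest and largest points of its support, so $J_W(\mu)>0$. Thus $W$ is strictly convex, and \eqref{eq:profile} is \eqref{eq:premia}.

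\medskip\noindent\emph{(ii).}
By Lemmas~\ref{lem:premia} and~\ref{lem:regular}(i), a continuous and strictly convex $W$ satisfies \eqref{eq:premia}. Let $m$ be its distributional second derivative on $(0,1)$. For $x,y\in[0,1]$ and $\mu_\eta=(1-\eta)[x]+\eta[y]$,
\[
\frac{J_W(\mu_\eta)}{\eta}=W(y)-W(x)-\frac{W(x+\eta(y-x))-W(x)}{\eta}.
\]
As $\eta\downarrow0$, the last quotient tends to the one-sided derivative of $W$ at $x$ in the direction $y-x$. By Taylor's formula with integral remainder, the whole expression tends to $D(y\mid x)\in[0,\infty]$. The limit is finite when $x\in(0,1)$, where both one-sided derivatives are finite. Applying \eqref{eq:premia} to $\mu_\eta$, dividing by $\eta$ and passing to the limit gives \eqref{eq:pair}. \qed

\subsection*{Proof of Theorem \ref{thm:hump}}

We begin with two properties of $L$. When $t$ is fixed, we write $a,b,\alpha,\beta$ for the values of these functions at $t$.

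\begin{claim}\label{cl:bound}
For every gamble $\mu$, we have $R_{h\mu}\le LR_\mu$.
\end{claim}

\begin{proof}
Since $R_{h\mu}(0)=0$, fix $t\in(0,1]$. The line $y\mapsto t+\alpha(y-a)$ meets the graph of $h$ at $0$ and $a$. By concavity it lies weakly below the graph on $[0,a]$ and weakly above it on $[a,1]$. Likewise, the line $y\mapsto t+\beta(b-y)$ lies weakly below the graph on $[b,1]$ and weakly above it on $[0,b]$. Also, $h\ge t$ on $[a,b]$ and $h\le t$ elsewhere. Therefore, for all $y$,
\begin{align*}
(h(y)-t)^+&\le\alpha\,(y-a)^+,\\
(h(y)-t)^+&\le\beta\,(b-y)^+,\\
(t-h(y))^+&\le\alpha\,(a-y)^++\beta\,(y-b)^+.
\end{align*}
Take expectations under $\mu$. Each left side has expectation at least $R_{h\mu}(t)$. If $\bar\mu\le a$, the first right side has expectation $\alpha R_\mu(a)$. If $\bar\mu\ge b$, the second has expectation $\beta R_\mu(b)$. If $a\le\bar\mu\le b$, the third has expectation $\alpha R_\mu(a)+\beta R_\mu(b)$. In each case $R_{h\mu}(t)\le LR_\mu(t)$.
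\end{proof}

Let $\mathcal K$ be the set of strictly positive $\varphi\in C[0,1]$ such that, on $(0,1)$, the ratio $\varphi(t)/t$ is nonincreasing and the ratio $\varphi(t)/(1-t)$ is nondecreasing. The constant $1$ belongs to $\mathcal K$.

\begin{claim}\label{cl:cone}
If $\varphi\in\mathcal K$, then $L\varphi\in\mathcal K$ and $\varphi(t)\ge\min\{t,1-t\}\,\|\varphi\|_\infty$ for all $t$.
\end{claim}

\begin{proof}
We have
\[
\frac{L\varphi(t)}{t}=\frac{\varphi(a)}{a}+\frac{\varphi(b)}{1-b},\qquad
\frac{L\varphi(t)}{1-t}=\frac{o(t)}{o(a)}\cdot\frac{\varphi(a)}{1-a}+o(t)\,o(b)\cdot\frac{\varphi(b)}{b}.
\]
As $t$ increases, $a$ increases and $b$ decreases. Both terms in the first sum are thus nonincreasing. All four factors in the second sum are positive and nondecreasing, by the definitions of $\mathcal K$ and of an expanding hump. So $L\varphi\in\mathcal K$.

For $0<t\le u<1$ we have $\varphi(t)\ge(t/u)\varphi(u)\ge t\varphi(u)$. For $0<u\le t<1$ we similarly have $\varphi(t)\ge(1-t)\varphi(u)$. Continuity gives the stated bound.
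\end{proof}

\noindent\emph{(i).}
Suppose that $h$ is $\delta$-rationalizable, and take $m$ from Lemma~\ref{lem:line}(ii). Put
\[
A(x)=D(0\mid x)=\int_{(0,x)}t\,dm(t),\qquad B(x)=D(1\mid x)=\int_{(x,1)}(1-t)\,dm(t).
\]
Since $h(0)=h(1)=0$, inequality \eqref{eq:pair} with $y=0$ and with $y=1$ gives
\begin{equation}\label{eq:AB}
\delta A(h(x))\le\min\{A(x),B(x)\}<\infty
\end{equation}
for $x\in(0,1)$. At $x=0$ and $x=1$ both sides are zero.

Fix $\varphi\in\mathcal K$. For $\lambda>0$, the set $\{u\in(0,c):\varphi(u)/u>\lambda\}$ has the form $(0,x_\lambda)$ with $x_\lambda\in[0,c]$. The set of $t\in(0,1)$ for which $a(t)$ belongs to it is $(0,h(x_\lambda))$. By Tonelli's theorem and \eqref{eq:AB},
\begin{equation}\label{eq:left}
\delta\int\alpha(t)\varphi(a(t))\,dm(t)=\delta\int_0^\infty A(h(x_\lambda))\,d\lambda\le\int_0^\infty A(x_\lambda)\,d\lambda=\int_{(0,c)}\varphi\,dm.
\end{equation}
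Similarly, $\{u\in(c,1):\varphi(u)/(1-u)>\lambda\}=(y_\lambda,1)$ with $y_\lambda\in[c,1]$, and the set of $t\in(0,1)$ for which $b(t)$ belongs to it is $(0,h(y_\lambda))$. Hence
\begin{equation}\label{eq:right}
\delta\int\beta(t)\varphi(b(t))\,dm(t)=\delta\int_0^\infty A(h(y_\lambda))\,d\lambda\le\int_0^\infty B(y_\lambda)\,d\lambda=\int_{(c,1)}\varphi\,dm.
\end{equation}

The measure $m$ is finite. Indeed, \eqref{eq:AB} at $x=c$ gives $A(1)<\infty$, so $m((c,1))<\infty$. Since $\beta\ge1$, inequality \eqref{eq:right} with $\varphi=1$ then gives $\delta\,m((0,1))\le m((c,1))$.

Adding \eqref{eq:left} and \eqref{eq:right} yields $\delta\int L\varphi\,dm\le\int\varphi\,dm$ for every $\varphi\in\mathcal K$. By Claim~\ref{cl:cone} we may iterate this from $\varphi=1$, and obtain
\[
\delta^k\,\|L^k1\|_\infty\int\min\{t,1-t\}\,dm(t)\le\delta^k\int L^k1\,dm\le m((0,1))
\]
for all $k$. The first integral is positive. Taking $k$th roots gives $\delta\rho\le1$.

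\medskip\noindent\emph{(ii).}
Let $L^*$ be the adjoint of $L$, acting on finite measures on $[0,1]$. If a finite measure $m$ satisfies $\delta L^*m\le m$, then Claim~\ref{cl:bound} gives
\[
\delta\int R_{h\mu}\,dm\le\delta\int LR_\mu\,dm=\delta\int R_\mu\,d(L^*m)\le\int R_\mu\,dm,
\]
which is \eqref{eq:profile}. By Lemma~\ref{lem:line}(i), it suffices to find such an $m$ with full support.

Let $m_0$ be Lebesgue measure and $m=\sum_{k\ge0}\delta^k(L^*)^km_0$. Its mass is at most $\sum_k\delta^k\|L^k1\|_\infty$, which is finite when $\delta\rho<1$. Also $m=m_0+\delta L^*m$. Since $m\ge m_0$, the measure has full support and the associated $W$ is strongly convex. Since $a$ and $b$ are injective, $L^*$ maps atomless measures to atomless measures. Thus $m$ is atomless, and $W'(x)=m([0,x])$ is continuous.

\medskip\noindent\emph{(iii).}
The map $m\mapsto L^*m/\int L1\,dm$ is weak$^*$ continuous on the compact convex set of probability measures on $[0,1]$. By the Schauder--Tychonoff theorem it has a fixed point, so $L^*m=\gamma m$ for some $\gamma>0$. From $\gamma^k=\int L^k1\,dm\le\|L^k1\|_\infty$ we get $\gamma\le\rho$, and hence $\delta L^*m\le m$.

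Let $t$ belong to the support of $m$, and let $O$ be a relatively open neighborhood of $a(t)$. Then $\gamma\,m(O)\ge\int_{a^{-1}(O)}\alpha\,dm>0$. So $a(t)$ belongs to the support, and likewise $b(t)$. The support is closed and contains all iterated preimages of a point, so it is $[0,1]$. The argument at the start of (ii) completes the proof. \qed

\subsection*{Proof of Theorem \ref{thm:logistic}}

For the logistic map, $a=(1-\sqrt{1-t})/2$, $b=1-a$, and $t=4ab$. Therefore
\[
\frac{o(t)}{o(a)}=o(t)\,o(b)=4\Bigl(\frac{1-a}{1-2a}\Bigr)^2,
\]
which increases with $t$. So $h$ is an expanding hump. The slopes are $\alpha=\beta=4b=2(1+\sqrt{1-t})$, which gives the stated operator.

Because $h(\sin^2\theta)=\sin^2(2\theta)$, the $k$th iterate of $h$ sends each point $\sin^2((\theta+j\pi)/2^k)$, with $j$ an integer, to $\sin^2\theta$. Iterated preimages are thus dense. By Theorem~\ref{thm:hump} and Lemma~\ref{lem:premia}, $h$ is $\delta$-rationalizable if and only if $\delta\le1/\rho$.

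To estimate $\rho$, let $\kappa=0.23$ and
\[
\varphi(t)=\bigl(1+\sqrt{1-t}\bigr)\bigl(1+\kappa\sqrt t\bigr).
\]
Put $p=\sqrt a+\sqrt b$. Then $p^2=1+\sqrt t$, so $1\le p\le\sqrt2$, and
\[
\varphi(a)+\varphi(b)=(1+\sqrt b)(1+\kappa\sqrt a)+(1+\sqrt a)(1+\kappa\sqrt b)=2+(1+\kappa)p+\kappa\sqrt t.
\]
It follows that
\[
\frac{L\varphi(t)}{\varphi(t)}=2+2G(p),\qquad\text{where}\quad G(p)=\frac{1+1.23\,p}{0.77+0.23\,p^2}.
\]
The inequality $G(p)\le2.25$ is equivalent to $0.5175\,p^2-1.23\,p+0.7325\ge0$. This holds for all $p$, since the discriminant is $1.5129-1.516275<0$. The inequality $G(p)\ge2.226$ says that a concave quadratic in $p$ is nonnegative, so it need only be checked at the endpoints. There we have $G(1)=2.23$ and $G(\sqrt2)=1/1.23+\sqrt2>0.813+1.414=2.227$.

Thus $6.452\,\varphi\le L\varphi\le6.5\,\varphi$. Since $L$ is positive and $\varphi$ is bounded above and away from zero, iteration gives $6.452\le\rho\le6.5$. Hence $2/13\le1/\rho<0.155$. \qed

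\subsection*{Proof of Theorem \ref{thm:monotone}}

Suppose first that $h$ is $\delta$-rationalizable, and take $m$ from Lemma~\ref{lem:line}(ii). Let $z$ be a steady state, which is necessarily in $(0,1)$. Let $y\ne z$ satisfy $\kappa=(h(y)-z)/(y-z)>1$. Then $y$ lies between $z$ and $h(y)$, and $|h(y)-t|\ge\kappa|y-t|$ for every $t$ between $z$ and $y$. By \eqref{eq:pair},
\[
\delta\kappa\,D(y\mid z)\le\delta D(h(y)\mid z)\le D(y\mid z).
\]
Since $0<D(y\mid z)<\infty$, we get $\delta\kappa\le1$. This proves $\delta^*(h)\le1/\max\{1,s(h)\}$.

Conversely, let $\delta\in(0,1)$ satisfy $\delta\,s(h)<1$. Define
\[
\ell(x)=\sup_{y\ne x}\frac{h(y)-h(x)}{y-x}.
\]
The difference quotient of a continuously differentiable function extends continuously to $[0,1]^2$, so $\ell$ is continuous. At a steady state, $\ell\le s(h)$. Monotonicity of $h$ gives
\[
(h(y)-h(x))^+\le\ell(x)(y-x)^+\quad\text{and}\quad(h(x)-h(y))^+\le\ell(x)(x-y)^+.
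\]
Consequently, for every gamble $\mu$ and every $x$,
\begin{equation}\label{eq:monotone}
R_{h\mu}(h(x))\le\ell(x)R_\mu(x).
\end{equation}

Fix $t_0\in(0,1)$. Choose $t_1,t_2,\ldots$ with $h(t_{k+1})=t_k$ for as long as this is possible, taking the constant sequence if $t_0$ is a steady state. Put $w_0=1$ and $w_{k+1}=\delta\,\ell(t_{k+1})\,w_k$.

If the sequence stops at $t_k$, then $t_k$ lies outside the interval $h([0,1])$, and $R_{h\mu}(t_k)=0$ for every $\mu$. If it does not stop, it is monotone: since $h$ is nondecreasing, $t_{k+1}<t_k$ implies $t_{k+2}<t_{k+1}$, and the same holds with both inequalities reversed. It then converges to a steady state $z$, and $\delta\,\ell(t_k)\to\delta\,\ell(z)<1$. In either case $m_{t_0}=\sum_kw_k[t_k]$ is a finite measure. By \eqref{eq:monotone},
\[
\delta\int R_{h\mu}\,dm_{t_0}\le\sum_{k\ge1}w_kR_\mu(t_k)\le\int R_\mu\,dm_{t_0}.
\]

Enumerate the rationals in $(0,1)$ as $q_1,q_2,\ldots$, and let $m=\sum_j2^{-j}m_{q_j}/m_{q_j}([0,1])$. This measure is finite, has an atom at each $q_j$, and satisfies \eqref{eq:profile}. Lemmas~\ref{lem:line}(i) and~\ref{lem:premia} show that $h$ is $\delta$-rationalizable, with a Lipschitz $W$. \qed

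\end{document}
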